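\documentclass[a4paper,11pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{coro}[pro]{Corollary}
\newtheorem{defi}[pro]{Definition}
\newtheorem*{theostar}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\an}{\alpha_{n,d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Self-Duality and Spherical Codes for Minimizers of the Cross-Entropy Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jiang et al.\ \cite{J} considered the cross-entropy loss for $n$ classes with unit features and weights in $\R^d$. They showed that at zero temperature the weights form a ``softmax code'', and conjectured that this problem is equivalent to the Tammes problem, which would explain why features and weights are observed to coincide. This was known only for $d=2$ and for $n\le 2d$. We prove, for all $n$ and $d$, that in every zero-temperature limit of minimizers the features equal the weights and the weights solve the Tammes problem. We also show that every optimal spherical code is a softmax code, and give a necessary and sufficient condition for the converse, which holds under the no-rattler hypothesis of \cite{J}. At positive temperature we determine all minimizers whenever a sharp configuration of $n$ points exists, for instance for polygons, cross-polytopes and the minimal vectors of the $E_8$ and Leech lattices. The proofs replace each feature and its weight by their bisector.
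\end{abstract}

\section{Introduction and statement of the results}

\subsection{Introduction}
Let $n,d\ge2$. Consider $n$ classes, the $k$-th of which contains $N_k\ge1$ samples, and put $N=\sum_kN_k$ and $\pi_k=N_k/N$. The cross-entropy loss at inverse temperature $\beta>0$ is
\begin{equation}\label{loss}
L_\beta(W,H)=\frac1N\sum_{k=1}^n\sum_{i=1}^{N_k}\log\sum_{j=1}^n e^{\beta\ip{h_{k,i}}{w_j-w_k}},
\end{equation}
where the \emph{weights} $W=(w_k)$ and the \emph{features} $H=(h_{k,i})$ range over the unit sphere $\Sp\subset\R^d$. The classes are \emph{balanced} if all the $N_k$ are equal. The pair $(W,H)$ is \emph{self-dual} if $h_{k,i}=w_k$ for all $k,i$, and we then denote it by $(W,W)$. ``Minimizer'' always means global minimizer.

Minimizing \eqref{loss} is the unconstrained features model \cite{MPP,FHLS} for the last layer of a classifier. It was introduced to explain \emph{neural collapse}, discovered by Papyan, Han and Donoho \cite{PHD}: late in training the features of each class merge, align with the corresponding weight, and form a regular simplex. For balanced classes and $n\le d+1$, the minimizers of \eqref{loss} are indeed the self-dual regular simplices (Lu and Steinerberger \cite{LS}, see also \cite{Y}).

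In language models, retrieval and face recognition one has $n\gg d$, and no such simplex exists. The limit $n\to\infty$ is studied in \cite{LS}, and a description by pair energies is proposed in \cite{LYWS}. For finite $n$, Jiang, Zhou, Wang, Qu, Mixon, You and Zhu \cite{J} formulated \emph{generalized neural collapse}: as $\beta\to\infty$, the features of each class merge, the weights maximize a one-vs-rest margin, and the pair becomes self-dual. They proved the second property. Under a no-rattler hypothesis they proved the first, and reduced the third to the conjecture that maximizing the margin is equivalent to the Tammes problem. They verified the conjecture for $d=2$ and for $n\le d+1$. Alcala, Andreeva, Kobzar, Mixon, Na, Sule and Xie \cite{A} recently added the range $d+2\le n\le2d$.

Here we prove generalized neural collapse for all $n$ and $d$ and all class sizes, with no further hypothesis, and show that the limiting weights are an optimal spherical code. We then determine the exact relation between the two packing problems. Finally we solve \eqref{loss} at every temperature in infinitely many cases with $n>d+1$. To our knowledge, the minimizers at fixed temperature were previously known only for $n\le d+1$.

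\subsection{Definition and properties of softmax codes}
For $X=(x_1,\dots,x_n)\in(\Sp)^n$ we set
$$\alpha(X)=\max_{k\ne j}\ip{x_k}{x_j},\qquad \an=\min_X\alpha(X)<1 .$$

\begin{defi}
An \emph{optimal code}, or solution of the Tammes problem, is an $X$ with $\alpha(X)=\an$. A \emph{contact} of an optimal code is a pair $\{k,j\}$ with $\ip{x_k}{x_j}=\an$. A \emph{rattler} is an index that belongs to no contact. A contact is \emph{isolated} if it is disjoint from every other contact.
\end{defi}

\begin{defi}[\cite{J}]
A \emph{softmax code} is a maximizer on $(\Sp)^n$ of the one-vs-rest margin
$$\delta(W)=\min_k\ \dist\big(w_k,\conv\{w_j:j\ne k\}\big).$$
\end{defi}

Given one unit vector $h_k$ for each class, we use throughout the notation
\begin{equation}\label{gamma}
\gamma_{kj}=\ip{h_k}{w_k-w_j}.
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{weak}
\delta(W)\ge\min_{k\ne j}\gamma_{kj}.
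\end{equation}
Conversely, suppose that $\delta(W)>0$. Let $z_k$ be the point of $\conv\{w_j:j\neq k\}$ nearest to $w_k$, and take $h_k=(w_k-z_k)/|w_k-z_k|$. Since $\ip{h_k}{w_j-z_k}\le0$ for $j\ne k$ and $|z_k|\le1$, we get
\begin{equation}\label{strong}
\gamma_{kj}\ge\delta(W)\quad(j\ne k),\qquad \ip{h_k}{w_k}\ge0 .
\end{equation}

Taking $h_k=w_k$ in \eqref{weak} gives $\delta(W)\ge1-\alpha(W)$. For a given $W$ this can be far from an equality, since two close weights can be separated by tilting their features apart. Accordingly, for fixed $d$ the bounds on $\max\delta$ in \cite[Theorem 3.9]{J} have different orders, $n^{-2/(d-1)}$ and $n^{-1/(d-1)}$. The conjecture stated after \cite[Theorem 3.7]{J} is that softmax codes and optimal codes nevertheless coincide.

\subsection{Sharp configurations and energy minimization}\label{secCK}
A finite set $\mathcal C\subset\Sp$ is a \emph{sharp configuration} if there are $m$ inner products between its distinct points and it is a spherical $(2m-1)$-design. We call $\mathcal C$ a \emph{Cohn--Kumar configuration} if it is sharp or is the vertex set of a regular $600$-cell. Examples \cite[Table 1]{CK} include all regular polygons, simplices and cross-polytopes, the icosahedron, the $240$ roots of $E_8$, the $196560$ minimal vectors of the Leech lattice, and an infinite family coming from generalized quadrangles.

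A polynomial $g$ is \emph{positive definite} if its coefficients in the Gegenbauer basis of $\Sp$ (the Chebyshev basis if $d=2$) are nonnegative. Its coefficient $g_0$ of degree zero is the mean of $g(\ip x\cdot)$ over the sphere. The addition formula gives
\begin{equation}\label{pd}
\sum_{k,j}a_ka_j\,g(\ip{x_k}{x_j})\ge g_0\Big(\sum_ka_k\Big)^2\qquad(a_k\in\R,\ x_k\in\Sp).
\end{equation}
We use the following case of the universal optimality theorem. Part (a) is the auxiliary function constructed in \cite[Sections 6 and 7]{CK}, and part (b) is contained in \cite[Theorem 1.2]{CK}.

\begin{theostar}[Cohn--Kumar]
Let $\mathcal C\subset\Sp$ be a Cohn--Kumar configuration of $n$ points, and let $f(t)=e^{\beta(t-1)}$ with $\beta>0$.
\begin{itemize}
\item[(a)] There is a positive definite polynomial $g$ such that $g\le f$ on $[-1,1]$ and
$$\sum_{x,y\in\mathcal C,\ x\ne y}f(\ip xy)=n^2g_0-n\,g(1).$$
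\item[(b)] Every $n$-point subset of $\Sp$ for which this sum takes the same value is a Cohn--Kumar configuration.
\end{itemize}
\end{theostar}

This theorem has been applied to losses that are sums of pair interactions \cite{LYWS,K}. It does not apply directly to \eqref{loss}, which involves two independent configurations and has a concave function outside the sum over $j$.

\subsection{Statement of the results}
All our results rest on one inequality. For unit vectors $h\ne-w$, we call $(h+w)/|h+w|$ their \emph{bisector}.

\begin{lem}\label{bis}
Let $h,w,h',w'\in\Sp$ satisfy $\ip hw\ge0$ and $\ip{h'}{w'}\ge0$. Let $x,x'$ be the two bisectors, and put $c=|h+w|/2$ and $c'=|h'+w'|/2$. Then
$$\ip{h}{w-w'}+\ip{h'}{w'-w}\le 2cc'\big(1-\ip x{x'}\big).$$
\end{lem}

Here $c\le1$, with equality only if $h=w$. So moving both $h$ and $w$ to $x$, and both $h'$ and $w'$ to $x'$, may decrease one of the two margins but never their sum. Our main theorem is the following.

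\begin{theo}[Generalized neural collapse]\label{th1}
Fix $n,d\ge2$ and the class sizes. Let $\beta_r\to\infty$, and let $(W^r,H^r)$ minimize $L_{\beta_r}$. Then every accumulation point $(W,H)$ of this sequence is self-dual, and $W$ is an optimal code.
\end{theo}

The conclusion includes the rattlers, which the limiting max-min problem does not control. For that problem itself we have a complete comparison.

\begin{theo}[Softmax codes]\label{th2}
Let $n,d\ge2$.
\begin{itemize}
\item[(i)] We have $\max_W\delta(W)=1-\an$. Every optimal code is a softmax code, and its margin is attained with $h_k=w_k$.
\item[(ii)] For every softmax code $W$ there is an optimal code $X$ such that $w_k=x_k$ whenever $k$ is not a rattler of $X$.
\item[(iii)] Let $n\ge3$. Every softmax code is an optimal code if and only if no optimal code has an isolated contact.
\end{itemize}
\end{theo}

\begin{coro}\label{cor1}
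If every optimal code of $n$ points in $\Sp$ has at most one rattler, then the softmax codes are exactly the optimal codes.
\end{coro}

Thus the conjecture of \cite{J} is true under the no-rattler hypothesis of \cite[Theorem 3.7]{J}. The identity of optimal values and one inclusion hold unconditionally. By (iii), the other inclusion is equivalent to a property of the Tammes problem alone. We do not know whether that property fails for some $(n,d)$, and Theorem~\ref{th1} does not depend on it.

By (i) and the usual volume bounds for spherical codes, the best margin has order $n^{-2/(d-1)}$ for fixed $d$. Also by (i), the largest number of classes that admit margin $1/2$ is the kissing number of $\R^d$.

We now fix the temperature. It is useful to allow biases $b\in\R^n$: let $L_\beta(W,H,b)$ be \eqref{loss} with the exponent replaced by $\beta\ip{h_{k,i}}{w_j-w_k}+b_j-b_k$.

\begin{theo}[Self-duality with biases]\label{th3}
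For all $n,d\ge2$, all class sizes and all $\beta>0$, the function $L_\beta(W,H,b)$ attains its minimum, and $(W,H)$ is self-dual at every minimizer.
\end{theo}

\begin{theo}[Exact minimizers]\label{th4}
Assume that the classes are balanced and that $\Sp$ contains a Cohn--Kumar configuration $\mathcal C$ of $n$ points. Then, for every $\beta>0$,
$$\min_{W,H}L_\beta(W,H)=\min_{W,H,b}L_\beta(W,H,b)=\log\Big(\frac1n\sum_{x,y\in\mathcal C}e^{\beta(\ip xy-1)}\Big).$$
The minimizers of \eqref{loss} are exactly the self-dual pairs whose weights form a Cohn--Kumar configuration of $n$ points.
\end{theo}

In particular the balanced problem is solved at all temperatures for $d=2$ and for $n=2d$. The next example shows that the limit in Theorem~\ref{th1} and the biases in Theorem~\ref{th3} cannot be dispensed with.

\begin{pro}\label{five}
Let $n=5$ and $d=3$, with balanced classes. In every zero-temperature limit of minimizers of \eqref{loss}, the weights are five vertices of a regular octahedron. For all sufficiently large $\beta$, no minimizer of \eqref{loss} is self-dual.
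\end{pro}

By contrast, minimizing $L_\beta(W,W)$ only over softmax codes selects the triangular bipyramid \cite[Section 4]{A}. The restricted and unrestricted problems therefore have different limits.

\subsection{Connection with contrastive losses}
When $N_k=1$, the function \eqref{loss} is the InfoNCE loss of $n$ pairs, and $\frac12(L_\beta(W,H)+L_\beta(H,W))$ is the symmetric loss used in CLIP. Applying Theorem~\ref{th4} to each term shows that its description of the minimum and of the minimizers holds for the symmetric loss too.

For the sigmoid loss, Bangachev, Bresler, Noman and Polyanskiy \cite[Problem 1]{B} ask for the largest number $M(d,\mu,\rho)$ of pairs of unit vectors in $\R^d$ such that
\begin{equation}\label{const}
\ip{h_k}{w_k}\ge\rho+\mu,\qquad \ip{h_k}{w_j}\le\rho-\mu\quad(j\ne k).
\end{equation}
They bound it below by the size of a spherical code, and give a separate exponential upper bound. Let $A(d,s)$ be the largest size of a subset of $\Sp$ whose distinct points have inner products at most $s$.

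\begin{pro}\label{sig}
Let $\mu>0$, $|\rho|\le1-\mu$ and $s=\dfrac{1+\rho-3\mu}{1+\rho+\mu}$. Then
$$A(d-1,s)\le M(d,\mu,\rho)\le A(d,s).$$
\end{pro}

The lower bound is the lifting construction of \cite{LCS,B}, and the upper bound is new. Together they show that the exponential growth rate of $M$ is exactly that of spherical codes, so the first inequality of \cite[Theorem 3.3]{B} is an equality.

\section{Proof of the results}

\subsection{Preliminary reduction to one feature per class}

\begin{lem}\label{coll}
At any minimizer of $L_\beta$, with or without biases, the weights are not all equal, the feature $h_{k,i}=h_k$ does not depend on $i$, and $\ip{h_k}{w_k}\ge0$.
\end{lem}

\begin{proof}
Keep $b$ fixed, with $b=0$ in the unbiased case. If all the weights are equal, every $\ip{h_{k,i}}{w_j-w_k}$ vanishes. For a self-dual pair with distinct weights these numbers are negative when $j\ne k$, so its loss is smaller. This proves the first claim.

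Now fix $W$ and $k$. The function
$$\ell(h)=\log\sum_je^{\beta\ip h{w_j-w_k}+b_j-b_k}$$
is convex on $\R^d$. It is strictly decreasing in the direction $w_k$, because $\ip{w_k}{w_j-w_k}\le0$ for all $j$, with strict inequality for some $j$. If $h$ is in the closed unit ball and either $|h|<1$ or $\ip h{w_k}<0$, then $h+tw_k$ is in the ball for small $t>0$. Hence every minimizer of $\ell$ on the ball satisfies $|h|=1$ and $\ip h{w_k}\ge0$. These minimizers form a nonempty convex subset of the sphere, so there is exactly one, and each $h_{k,i}$ equals it.
\end{proof}

We may therefore work with one feature per class. In the notation \eqref{gamma},
\begin{equation}\label{red}
L_\beta(W,H,b)=\sum_k\pi_k\log\sum_je^{-\beta\gamma_{kj}+b_j-b_k}.
\end{equation}
We shall also use the following form of Jensen's inequality. If $q_j>0$ and $\sum_jq_j=1$, then
\begin{equation}\label{jensen}
\log\sum_je^{t_j}\ge\sum_jq_j(t_j-\log q_j)\qquad(t_j\in\R).
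\end{equation}

\subsection{The bisector inequality}

\begin{proof}[Proof of Lemma \ref{bis}]
Put $v=(h-w)/2$ and $\sigma=|v|$. Then
$$h=cx+v,\qquad w=cx-v,\qquad c^2+\sigma^2=1,\qquad c^2-\sigma^2=\ip hw\ge0,$$
and likewise for the primed quantities. The left-hand side of the lemma equals
\begin{align*}
\ip{h-h'}{w-w'}&=|cx-c'x'|^2-|v-v'|^2\\
&\le2cc'\big(1-\ip x{x'}\big)+(c-c')^2-(\sigma-\sigma')^2 .
\end{align*}
Now $|c-c'|\,(c+c')=|\sigma-\sigma'|\,(\sigma+\sigma')$ and $\sigma+\sigma'\le c+c'$. Hence $|c-c'|\le|\sigma-\sigma'|$, and the lemma follows.
\end{proof}

From now on, given pairs $(h_k,w_k)$, we write $x_k$ for their bisectors, $X=(x_k)$ and $c_k=|h_k+w_k|/2$. If $\ip{h_k}{w_k}\ge0$ for all $k$, the lemma reads
\begin{equation}\label{key}
\tfrac12(\gamma_{kj}+\gamma_{jk})\le c_kc_j\big(1-\ip{x_k}{x_j}\big).
\end{equation}

\subsection{Consequences for softmax codes}

\begin{proof}[Proof of Theorem \ref{th2}]
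We abbreviate $\alpha=\an$.

\medskip\noindent{\it Step 1: Proof of (i) and (ii).}
By \eqref{weak} with $h_k=w_k$, every optimal code has margin at least $1-\alpha>0$. Let $W$ be a softmax code and choose $h_k$ as in \eqref{strong}. By \eqref{key},
\begin{equation}\label{chain}
1-\alpha\le\delta(W)\le c_kc_j\big(1-\ip{x_k}{x_j}\big)\le1-\ip{x_k}{x_j}\qquad(k\ne j).
\end{equation}
Hence $\alpha(X)\le\alpha$, so $X$ is an optimal code. Taking for $\{k,j\}$ a contact of $X$, we find equality throughout \eqref{chain}. Thus $\delta(W)=1-\alpha$, which proves (i). Moreover $c_k=1$, and so $w_k=x_k$, for every $k$ that belongs to a contact. This is (ii).

\medskip\noindent{\it Step 2: An isolated contact yields a softmax code that is not optimal.}
Let $n\ge3$, so that $\alpha>-1$. Let $\{1,2\}$ be an isolated contact of an optimal code $Y$. There are orthonormal vectors $e,e'$ and an angle $\varphi\in(0,\pi/2)$ such that
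$$y_{1},y_2=\cos\varphi\;e\pm\sin\varphi\;e',\qquad 1-\alpha=2\sin^2\varphi .$$
Take $\psi<\varphi$ close to $\varphi$, and define $\chi$ close to $\varphi$ by $\sin\chi\sin\psi=\sin^2\varphi$. Set
$$w_1,w_2=\cos\psi\;e\pm\sin\psi\;e',\qquad h_1,h_2=\cos\chi\;e\pm\sin\chi\;e',$$
and $w_j=h_j=y_j$ for $j\ge3$. Then $\gamma_{12}=\gamma_{21}=2\sin\chi\sin\psi=1-\alpha$. The margins between $\{1,2\}$ and the other indices exceed $1-\alpha$ when $\psi=\varphi$, hence also for $\psi$ near $\varphi$. The remaining margins are unchanged. By \eqref{weak} and (i), $W$ is a softmax code. It is not optimal, since $\ip{w_1}{w_2}=\cos2\psi>\alpha$.

\medskip\noindent{\it Step 3: The converse.}
Let $W$ be a softmax code with $\alpha(W)>\alpha$. Take $h_k$ and $X$ as in Step 1, and let $R=\{k:h_k\ne w_k\}$. Every $k\in R$ is a rattler of $X$. For $j\notin R$ we have $x_j=w_j$ and
\begin{equation}\label{fixed}
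\ip{w_j}{w_k}=1-\gamma_{jk}\le\alpha\qquad(k\ne j).
\end{equation}
So any pair with $\ip{w_k}{w_l}>\alpha$ lies in $R$.

Let $k\in R$, and let $y\ne w_k$ lie on the shorter arc from $x_k$ to $w_k$. Then $y=\lambda h_k+\lambda'w_k$ with $\lambda,\lambda'\ge0$ and $\lambda+\lambda'\ge|y|=1$. For $j\notin R$, \eqref{strong} and \eqref{fixed} give $\ip y{w_k-w_j}\ge(\lambda+\lambda')(1-\alpha)$. Hence
\begin{equation}\label{free}
\ip y{w_j}\le\ip y{w_k}-(1-\alpha)<\alpha .
\end{equation}

Start from $X$, and move the points with index in $R$ one at a time along these arcs, stopping each just short of $w_k$. If we stop close enough, the final configuration has two points with indices in $R$ and inner product larger than $\alpha$. Consider the first moment at which two points with indices in $R$ have inner product $\alpha$. The configuration at that moment is an optimal code. By \eqref{free}, no contact joins $R$ to its complement. Every contact inside $R$ contains the index $k$ of the point being moved, so each partner of $k$ has no other contact. Since $\alpha>-1$, we can move all but one of these partners slightly away from the $k$-th point without creating a contact. This gives an optimal code with an isolated contact.
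\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
For $n=2$ an optimal code has no rattler, and (ii) applies. For $n\ge3$, moving the two points of an isolated contact slightly apart would give an optimal code with two rattlers. So there is no isolated contact, and (iii) applies. The reverse inclusion is (i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{sig}]
Put $c^2=(1+\rho+\mu)/2\in(0,1]$, so that $c^2(1+s)=1+\rho-\mu\ge0$. Assume \eqref{const}. Then $c_k\ge c>0$, and we can write $h_k=c_kx_k+v_k$ and $w_k=c_kx_k-v_k$ with $c_k^2+|v_k|^2=1$. For $k\ne j$,
$$\rho-\mu\ge\tfrac12\big(\ip{h_k}{w_j}+\ip{h_j}{w_k}\big)=c_kc_j\ip{x_k}{x_j}-\ip{v_k}{v_j}\ge c_kc_j\big(1+\ip{x_k}{x_j}\big)-1,$$
because $c_kc_j+|v_k||v_j|\le1$. Hence $\ip{x_k}{x_j}\le s<1$, which gives the upper bound.

Conversely, let $y_k\in\mathbb S^{d-2}$ have pairwise inner products at most $s$. Then $h_k=(cy_k,\sqrt{1-c^2})$ and $w_k=(cy_k,-\sqrt{1-c^2})$ satisfy \eqref{const}.
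\end{proof}

\subsection{The zero-temperature limit}
A rattler contributes only an exponentially small fraction of the loss, so leading-order asymptotics cannot detect whether it is self-dual. We therefore modify only the classes that fail to be self-dual in the limit, and leave all other terms of the loss exactly as they are.

\begin{proof}[Proof of Theorem \ref{th1}]
By Lemma \ref{coll} there is one feature $h_k^r$ per class. After extraction, $w_k^r\to w_k$ and $h_k^r\to h_k$, with $\ip{h_k}{w_k}\ge0$. We write $\gamma^r_{kj}$ and $\gamma_{kj}$ for the margins along the sequence and in the limit. The symbols $x_k$ and $c_k$ refer to the limit.

\medskip\noindent{\it Step 1: The limiting margins.}
We begin as in \cite[Lemma 3.1]{J}. Comparison with a self-dual optimal code gives, for $k\ne j$,
$$\pi_k\log\big(1+e^{-\beta_r\gamma^r_{kj}}\big)\le L_{\beta_r}(W^r,H^r)\le(n-1)e^{-\beta_r(1-\an)} .$$
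Hence $e^{-\beta_r\gamma^r_{kj}}=O(e^{-\beta_r(1-\an)})$, which tends to $0$, and
\begin{equation}\label{lim}
\gamma_{kj}\ge1-\an>0\qquad(k\ne j).
\end{equation}

\medskip\noindent{\it Step 2: A strict gain for the classes that are not self-dual.}
Suppose that $R=\{k:h_k\ne w_k\}$ is not empty. Let $\mathcal P$ be the set of ordered pairs $(k,j)$, $k\ne j$, with at least one index in $R$. Put
$$\gamma=\min_{(k,j)\in\mathcal P}\gamma_{kj}>0,\qquad \tilde\gamma=\min_{(k,j)\in\mathcal P}\big(1-\ip{x_k}{x_j}\big).$$
If $(k,j)\in\mathcal P$, then $(j,k)\in\mathcal P$ and $c_kc_j<1$. By \eqref{key}, $0<\gamma\le c_kc_j(1-\ip{x_k}{x_j})$. It follows that $\tilde\gamma>\gamma$.

\medskip\noindent{\it Step 3: The competitor.}
Define $\tilde w^r_k=\tilde h^r_k=x_k$ for $k\in R$, and $(\tilde w^r_k,\tilde h^r_k)=(w_k^r,h_k^r)$ for $k\notin R$. For every $k$, both $\tilde w_k^r$ and $\tilde h_k^r$ tend to $x_k$. So the new margins satisfy $\tilde\gamma^r_{kj}\to1-\ip{x_k}{x_j}$, and they equal $\gamma^r_{kj}$ outside $\mathcal P$. Set
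$$A_k=\sum_{j\ne k:\,(k,j)\notin\mathcal P}e^{-\beta_r\gamma^r_{kj}},\qquad B_k=\sum_{j:\,(k,j)\in\mathcal P}e^{-\beta_r\gamma^r_{kj}},\qquad \tilde B_k=\sum_{j:\,(k,j)\in\mathcal P}e^{-\beta_r\tilde\gamma^r_{kj}} .$$
By Step 1, $A_k+B_k\le1$ for large $r$. Then
$$\log\frac{1+A_k+B_k}{1+A_k}\ge\frac{B_k}2,\qquad \log\frac{1+A_k+\tilde B_k}{1+A_k}\le\tilde B_k .$$
Subtracting and summing over $k$, we obtain
\begin{align*}
L_{\beta_r}(W^r,H^r)-L_{\beta_r}(\tilde W^r,\tilde H^r)&\ge\sum_k\pi_k\Big(\frac{B_k}2-\tilde B_k\Big)\\
&\ge\frac{\min_k\pi_k}2\,e^{-\beta_r(\gamma+o(1))}-n\,e^{-\beta_r(\tilde\gamma+o(1))}.
\end{align*}
Since $\tilde\gamma>\gamma$, this is positive for large $r$, contradicting minimality.

Hence $R$ is empty, that is, $h_k=w_k$ for all $k$. Now \eqref{lim} reads $\ip{w_k}{w_j}\le\an$, so $W$ is an optimal code.
\end{proof}

\subsection{Extension to positive temperature}
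Inequality \eqref{key} controls only the symmetric part of the matrix $(\gamma_{kj})$. To use it at fixed $\beta$, we apply \eqref{jensen} with weights that are symmetric in $k$ and $j$. These come from the classical scaling of positive matrices \cite{S,MO}, whose proof we include.

\begin{lem}\label{scal}
Let $X\in(\Sp)^n$ and $K_{kj}=e^{\beta(\ip{x_k}{x_j}-1)}$. There is a unique $a\in(0,\infty)^n$ such that the symmetric matrix $P_{kj}=a_ka_jK_{kj}$ satisfies $\sum_jP_{kj}=\pi_k$ for all $k$.
\end{lem}

\begin{proof}
The function $\xi\mapsto\frac12\sum_{k,j}K_{kj}e^{\xi_k+\xi_j}-\sum_k\pi_k\xi_k$ on $\R^n$ is the sum of a nonnegative convex function and of $\sum_k(\frac12e^{2\xi_k}-\pi_k\xi_k)$. It is therefore strictly convex and coercive, and has exactly one critical point. With $a_k=e^{\xi_k}$, the critical point equations are the required ones.
\end{proof}

With this vector $a$, define
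\begin{equation}\label{E}
E_\beta(X)=\sum_k\pi_k\log\frac{\pi_k}{a_k^2}.
\end{equation}
Up to sign and normalization, this is the entropic cost of transporting $\sum_k\pi_k\delta_{x_k}$ to itself (see \cite{F}), but we need no result from that theory. Since $\sum_jK_{kj}a_j/a_k=\pi_k/a_k^2$, we have
\begin{equation}\label{attain}
E_\beta(X)=L_\beta(X,X,\log a).
\end{equation}

\begin{lem}\label{lower}
Suppose that there is one feature per class and that $\ip{h_k}{w_k}\ge0$ for all $k$. Let $X$ be the configuration of bisectors, and let $P$ be given by Lemma \ref{scal}. Then for every $b\in\R^n$,
\begin{equation}\label{quant}
L_\beta(W,H,b)\ge E_\beta(X)+\beta\sum_{k,j}P_{kj}\,(1-c_kc_j)\big(1-\ip{x_k}{x_j}\big).
\end{equation}
\end{lem}

\begin{proof}
Apply \eqref{jensen} to the $k$-th term of \eqref{red} with $q_j=P_{kj}/\pi_k$. This gives
$$L_\beta(W,H,b)\ge\sum_{k,j}P_{kj}\Big(b_j-b_k+\log\frac{\pi_k}{a_ka_j}+\beta\big(1-\ip{x_k}{x_j}\big)-\beta\gamma_{kj}\Big).$$
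The matrix $P$ is symmetric with row sums $\pi_k$. Hence the biases cancel, the logarithms add up to $E_\beta(X)$, and $\gamma_{kj}$ may be replaced by $\frac12(\gamma_{kj}+\gamma_{jk})$. Inequality \eqref{key} now gives \eqref{quant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We may normalize $b_1=0$. Every logarithm in the loss is nonnegative, and those of class $k$ are at least $\max_j(b_j-b_k)-2\beta$. So $b$ is bounded on sublevel sets, and a minimizer $(W,H,b)$ exists.

By Lemma \ref{coll}, we may apply Lemma \ref{lower} to any minimizer. By \eqref{attain}, $E_\beta(X)$ is itself a value of the loss. So the last sum in \eqref{quant} vanishes, and $(X,X,\log a)$ is also a minimizer. By Lemma \ref{coll} again, the $x_k$ are not all equal. Given $k$, choose $j$ with $x_j\ne x_k$. Since $P_{kj}>0$, we must have $c_kc_j=1$, and hence $h_k=w_k$.
\end{proof}

\subsection{Exact minimizers and uniqueness}
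It remains to minimize $E_\beta$. We use the linear programming bound of Yudin \cite{Yu} and Cohn and Kumar \cite{CK}, with the scaling factors $a_k$ as weights. Weighted forms of that bound are studied in \cite{BB}.

\begin{proof}[Proof of Theorem \ref{th4}]
Let $f$ and $g$ be as in Section \ref{secCK}. Put
$$U=\frac1n\sum_{x,y\in\mathcal C}f(\ip xy),\qquad \kappa=f(1)-g(1).$$
Part (a) of the Cohn--Kumar theorem says that $U=ng_0+\kappa$.

We first check that $\kappa>0$. Let $\omega$ be the uniform probability measure on $\Sp$. The Gaussian kernel $f(\ip xy)=e^{-\beta|x-y|^2/2}$ gives positive energy to every nonzero finite signed measure. Applied to $\frac1n\sum_{x\in\mathcal C}\delta_x-\omega$, this yields $U/n>\int f(\ip xy)\,d\omega(y)\ge g_0$, as claimed.

Let $X\in(\Sp)^n$, and let $a$ be given by Lemma \ref{scal} with $\pi_k=1/n$. We use in turn $f\ge g$, inequality \eqref{pd}, and the inequality of arithmetic and geometric means:
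\begin{equation}\label{LP}
\begin{aligned}
1=\sum_{k,j}a_ka_jf(\ip{x_k}{x_j})&\ge\sum_{k,j}a_ka_j\,g(\ip{x_k}{x_j})+\kappa\sum_{k,j:\,x_k=x_j}a_ka_j\\
&\ge g_0\Big(\sum_ka_k\Big)^2+\kappa\sum_ka_k^2\ \ge\ nU\Big(\prod_ka_k\Big)^{2/n}.
\end{aligned}
\end{equation}
By \eqref{E}, this says that $E_\beta(X)\ge\log U$. Lemmas \ref{coll} and \ref{lower} then show that the minimum with biases is at least $\log U$. On the other hand, $L_\beta(\mathcal C,\mathcal C)\le\log U$ by concavity of the logarithm. So both minima equal $\log U$, and $(\mathcal C,\mathcal C)$ is a minimizer. The same holds for every Cohn--Kumar configuration of $n$ points.

Conversely, let $(W,H)$ minimize \eqref{loss}. Then $(W,H,0)$ minimizes the loss with biases, so it is self-dual by Theorem \ref{th3}. By Lemma \ref{lower}, $E_\beta(W)\le\log U$, so equality holds throughout \eqref{LP} for $X=W$. Since $\kappa>0$, the $w_k$ are distinct and the $a_k$ are all equal, with $a_k^2=1/(nU)$. The first identity in \eqref{LP} becomes $\sum_{k,j}f(\ip{w_k}{w_j})=nU$. Thus $W$ has the same pair energy as $\mathcal C$, and part (b) of the Cohn--Kumar theorem concludes the proof.
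\end{proof}

\subsection{Five classes in dimension three}

\begin{proof}[Proof of Proposition \ref{five}]
Take a convergent sequence of minimizers with $\beta\to\infty$. We omit the index of the sequence. By Theorem \ref{th1}, the weights, the features and the bisectors $X$ all converge to the same optimal code $Y$.

\medskip\noindent{\it Step 1: An energy bound.}
Let $z=\beta^{-2/3}$, and consider the self-dual pair with weights
$$(0,0,1),\qquad(\pm\sqrt{1-z^2},0,-z),\qquad(0,\pm\sqrt{1-z^2},-z).$$
Four of the inner products equal $z^2$, four equal $-z$, and two equal $2z^2-1$. Its loss is therefore $\frac25e^{-\beta}(4+o(1))$. The loss of the minimizer is $\frac15(1+o(1))\sum_{k\ne j}e^{-\beta\gamma_{kj}}$. By \eqref{key} and convexity of the exponential, $e^{-\beta\gamma_{kj}}+e^{-\beta\gamma_{jk}}\ge2e^{\beta(\ip{x_k}{x_j}-1)}$. Hence
\begin{equation}\label{four}
\sum_{k<j}e^{\beta\ip{x_k}{x_j}}\le4+o(1).
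\end{equation}
In particular $\ip{x_k}{x_j}\le2/\beta$ for $k\ne j$ and large $\beta$, and $\alpha(Y)\le0$.

\medskip\noindent{\it Step 2: The limit.}
As in \cite{A}, we use Radon's theorem to split $Y$ into two parts whose convex hulls meet. A common point has squared norm at most $\alpha(Y)\le0$, so it is the origin. The smaller part is then an antipodal pair, say $y_2=-y_1$. The other three points lie in the plane $y_1^\perp$, and
$$\lambda_3y_3+\lambda_4y_4+\lambda_5y_5=0,\qquad\lambda_j\ge0,\qquad\lambda_3+\lambda_4+\lambda_5=1 .$$
By the triangle inequality, each $\lambda_j$ is at most $1/2$.

Suppose that all three are positive. Then $-\sum_j\lambda_j\log\lambda_j>\log2$. Project $x_3,x_4,x_5$ onto the plane $(x_1-x_2)^\perp$, and let $q_j$ be the barycentric coordinates of the origin in the projected triangle. As $y_3,y_4,y_5$ are distinct points of a circle, $q_j\to\lambda_j$. The vector $x_1+x_2$ lies in this plane, so the numbers $t_j=\frac\beta2\ip{x_j}{x_1+x_2}$ satisfy $\sum_jq_jt_j=0$. By \eqref{jensen},
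$$\sum_{j=3}^5\big(e^{\beta\ip{x_1}{x_j}}+e^{\beta\ip{x_2}{x_j}}\big)\ge2\sum_{j=3}^5e^{t_j}\ge2\exp\Big(-\sum_jq_j\log q_j\Big).$$
The right-hand side has a limit larger than $4$, contradicting \eqref{four}.

So we may assume $\lambda_5=0$. Then $y_4=-y_3$, and $y_5$ is orthogonal to $y_1$ and $y_3$. This proves the first assertion.

\medskip\noindent{\it Step 3: The four edges of the base carry all the energy.}
Let $u=x_1+x_2$ and $u'=x_3+x_4$, which both tend to $0$. We claim that $\liminf\beta\ip u{u'}\ge0$.

If not, then along a subsequence $\eta=-\ip u{u'}$ is positive, tends to $0$, and satisfies $1/\beta=O(\eta)$. The numbers $\ip u{x_3}$ and $\ip u{x_4}$ are at most $4/\beta$ and have sum $-\eta$, so both are $O(\eta)$. Hence $\ip u{x_3-x_4}=O(\eta)$, while $\ip u{x_1-x_2}=0$. Let $\nu$ be the unit normal to $x_1-x_2$ and $x_3-x_4$ that tends to $y_5$. Then $u=p\nu+O(\eta)$, and in the same way $u'=p'\nu+O(\eta)$, with remainders orthogonal to $\nu$. Thus $pp'=-\eta+O(\eta^2)<0$. After a further extraction we may assume $p>0$, the other case being symmetric. From $\ip u{x_5}\le4/\beta$ we get $p=O(\eta)$. Since $p'\to0$, this gives $pp'=o(\eta)$, a contradiction.

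The claim and convexity give the first estimate below, and \eqref{four} then gives the second:
\begin{equation}\label{base}
\sum_{k=1}^2\sum_{j=3}^4e^{\beta\ip{x_k}{x_j}}\ge4e^{\beta\ip u{u'}/4}\ge4-o(1),\qquad\sum_{k=1}^4e^{\beta\ip{x_k}{x_5}}=o(1).
\end{equation}

\medskip\noindent{\it Step 4: Failure of self-duality.}
If the second assertion were false, we could choose the sequence to consist of self-dual minimizers, so that $W=H=X$. Let $K_{kj}=e^{\beta(\ip{x_k}{x_j}-1)}$ and $U_j=\sum_kK_{kj}$. By \eqref{four}, $U_j=1+O(e^{-\beta})$. Let $T_j$ be the projection of $x_j$ onto $x_1^\perp$. The tangential gradients of \eqref{red} in $h_1$ and in $w_1$ vanish, which gives
$$\sum_{j\ne1}K_{1j}T_j=0,\qquad\sum_{j\ne1}\frac{K_{1j}}{U_j}T_j=0 .$$
Eliminating $T_4$, we find
$$K_{13}\Big(\frac1{U_3}-\frac1{U_4}\Big)T_3+K_{15}\Big(\frac1{U_5}-\frac1{U_4}\Big)T_5=-K_{12}\Big(\frac1{U_2}-\frac1{U_4}\Big)T_2 .$$
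Here $T_3$ and $T_5$ tend to orthonormal vectors, $K_{13}$ and $K_{15}$ are $e^{-\beta+o(\beta)}$, and the right-hand side has norm at most $e^{-3\beta+o(\beta)}$. Hence $U_3$, $U_4$ and $U_5$ differ by $o(e^{-\beta})$. But \eqref{base} gives
$$U_3+U_4-2\ge(4-o(1))e^{-\beta},\qquad U_5-1=o(e^{-\beta}).$$
This contradiction completes the proof.
\end{proof}

\end{document}
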